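\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\E}{{\mathbf E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\Hw}{{\mathsf H}}
\newcommand{\Ww}{{\mathsf W}}
\newcommand{\Tr}{{\mathsf T}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{By how much can extra updates delay mixing?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peres and Winkler proved that extra updates never delay mixing in a monotone spin system started
at its top or bottom configuration. We determine how much of this survives when the starting
configuration is arbitrary. For two-spin systems on $n$ sites, the largest factor by which extra
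updates can increase the worst-case mixing time of an update schedule is of order $\log n$.
The upper bound comes from a standard coupling argument. The new result is the matching lower
bound, which holds for ferromagnetic Ising models, with external fields, on graphs of maximum
degree three. When a fixed sweep is repeated and time is counted in whole sweeps, we obtain a delay
by a factor of order $\log n/\log\log n$. The proof builds an Ising model in which a single
configuration stores, and runs, both halves of the monotone coupling of a smaller system.
\end{abstract}

\section{Introduction}

Mixing times are defined by the worst starting configuration, but the censoring inequality of
Peres and Winkler \cite{PW} concerns the two extremal ones. Applications usually bridge the
difference with the monotone coupling, at the price of a factor $\log n$ on $n$ sites. One would
like to remove this factor and have a censoring inequality for the mixing time itself, if only
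up to a constant. We show that, for the general update sequences treated in \cite{PW}, the
logarithm is the truth.

In informal terms, we prove the following.
\begin{itemize}
\item Censoring can reduce the worst-case mixing time of a ferromagnetic Ising model by a factor
of order $\log n$. No monotone system with a bounded number of spins admits a larger factor.
\item There is a sweep of single-site updates that mixes from every configuration in one pass, but
needs order $\log n/\log\log n$ passes once certain extra updates are inserted into it.
\item In both examples the top and bottom configurations are not delayed at all. Thus they can
underestimate the mixing time of heat-bath updates by the same factors.
\end{itemize}

The closest earlier results are these. Fill and Kahn \cite{FK} extended the censoring inequality to
other distances and other monotone kernels, still for initial laws with monotone density.
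Holroyd \cite{Ho} showed that it fails for proper colorings, lazy transpositions and the
antiferromagnetic Potts model; those examples are not monotone, and they compare distances at a
single time. Cox, Peres and Steif \cite{CPS} found that the noisy voter model on a star mixes in
bounded time from the top configuration, but needs time of order $\log n$ from a balanced one.
That process is monotone, but it is not a heat-bath dynamics, and censoring plays no part there.

Our examples use strong couplings and deterministic schedules that visit some sites much more
often than others. They do not settle the case of uniformly random updates; see \S\ref{sec:open}.
The construction occupies \S\ref{sec:lower}, and repeated sweeps are treated in \S\ref{sec:sweep}.

\subsection{Terminology}

A {\bf system} has a set $V$ of $n$ sites, a finite totally ordered set $S$ of spins, and a
probability measure $\pi$ with support $\Omega\subseteq S^V$. An {\bf update} of a block
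$B\subseteq V$ resamples the spins in $B$ from $\pi$, conditionally on all other spins. We write
$P_v$ for the kernel that updates the single site $v$. The system is {\bf monotone} if the
conditional law of each spin is stochastically increasing in the other spins. We always assume that
$\Omega$ has a top element $\hat1$ and a bottom element $\hat0$ in the coordinatewise order.
Total variation distance is denoted by $\|\cdot\|$.

A {\bf ferromagnetic Ising model} on a graph with vertex set $V$ is a measure
$$
\pi(\eta)\propto\exp\Big(\sum_{u\sim v}J_{uv}\,\eta(u)\eta(v)+\sum_v f_v\,\eta(v)\Big),
\qquad \eta\in\{0,1\}^V,
$$
with finite couplings $J_{uv}\ge0$ and real fields $f_v$. Such a system is monotone.

A {\bf schedule} is a sequence $\bv=(v_1,v_2,\dots)$ in $V\cup\{*\}$, where $*$ is an idle step and
$P_*$ is the identity. A {\bf censoring} of $\bv$ is a schedule obtained by changing some of its
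terms to $*$. The {\bf mixing time} $T(\bv)$ is the least $t\ge1$ such that
\begin{equation}\label{eq:T}
\|\delta_\sigma P_{v_{s+1}}\cdots P_{v_{s+t}}-\pi\|\le 1/4
\qquad\mbox{for all $s\ge0$ and all $\sigma\in\Omega$.}
\end{equation}
We define $T^\pm(\bv)$ in the same way, with $\sigma$ restricted to $\{\hat0,\hat1\}$.

\subsection{Main results}

We first recall the censoring inequality.

\begin{theorem}[{\cite[Theorem 1.1]{PW}}]\label{thm:PW}
In a monotone system, let $K$ be the kernel of a finite sequence of single-site updates, and let
$K'$ be the kernel of a subsequence. Then $\|\delta_{\hat1}K-\pi\|\le\|\delta_{\hat1}K'-\pi\|$.
\end{theorem}

Reversing the order of $S$ gives the same statement for $\hat0$. Hence
$T^\pm(\bv)\le T^\pm(\bv')$ whenever $\bv'$ is a censoring of $\bv$. The next theorem gives the
sharp counterpart for arbitrary starting configurations.

\begin{theorem}\label{thm:main}
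{\rm (a)} In a monotone system on $n$ sites, every schedule $\bv$ and every censoring $\bv'$ of it
satisfy
$$
T(\bv)\le\big\lceil\log_2(4n|S|)\big\rceil\,T^\pm(\bv')
\le\big\lceil\log_2(4n|S|)\big\rceil\,T(\bv').
$$

{\rm (b)} For each $\ep\in(0,1/4]$ there is $c>0$ such that, for all large $n$, there exist a
ferromagnetic Ising model on an $n$-vertex graph of maximum degree three, a periodic schedule $\bv$,
a periodic censoring $\bv'$ of $\bv$, and an integer $t$, with these properties.
\begin{enumerate}
\item From every configuration, any $t$ consecutive steps of $\bv'$ produce a law within $\ep$
of $\pi$.
\item From some configuration, the first $\lceil c\log n\rceil\,t$ steps of $\bv$ produce a law at
distance at least $1-\ep$ from $\pi$.
\end{enumerate}
In particular, $T(\bv)\ge c\,T(\bv')\log n\ge c\,T^\pm(\bv)\log n$.
\end{theorem}

The new assertion is (b). Part (a) is folklore: it combines Theorem~\ref{thm:PW} with the coupling
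bound of Propp and Wilson \cite{PrW} and with submultiplicativity of the distance from extremal
starts, as used by Martinelli and Toninelli \cite{MT}. We include the short proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $t=T^\pm(\bv')$, and let $K$ be the kernel of any $t$ consecutive steps of $\bv$. By
Theorem~\ref{thm:PW}, $\|\delta_{\hat1}K-\delta_{\hat0}K\|\le1/2$. If $f$ is increasing, then so is
$Kf$, and
$$
Kf(\hat1)-Kf(\hat0)\le\tfrac12\big(f(\hat1)-f(\hat0)\big).
$$
Apply this over $r$ consecutive windows, with $f(\sigma)$ the sum of the ranks of the spins of
$\sigma$. Under the monotone coupling of all starting configurations, the copies from $\hat1$ and
$\hat0$ then differ after $rt$ steps with probability at most $n|S|2^{-r}$. When these two agree,
all copies agree, including a stationary one. Take $r=\lceil\log_2(4n|S|)\rceil$.
\end{proof}

This argument appears wasteful, since it bounds a total variation distance by the probability that
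a particular coupling has failed. To prove (b) we remove the waste. We first construct a system that
mixes in one round of updates, but whose coupling takes logarithmically many rounds. We then embed it
in an Ising model in which one configuration can hold both coupled copies. As long as the copies
differ, that configuration lies in a set of negligible stationary measure.

Several ingredients are familiar. The first system has a fluctuating hub that conceals a bias among
many other sites, as does the star in \cite{CPS}, and it has auxiliary bond variables in the spirit
of Edwards and Sokal \cite{ES}. Rapidly decreasing weights are a standard way to give a direction to
symmetric interactions in local search; see, e.g., \cite{SY}. Block updates and hard constraints
are obtained as limits, as in \cite{Ho}.

\section{Proof of the lower bound (Theorem~\ref{thm:main}(b))}\label{sec:lower}

Fix $\ep\in(0,1/4]$. For integers $g\ge2$ and $m$, put
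$$
N=gm,\qquad \kappa=\ep/4,\qquad J=\kappa/\sqrt N,\qquad \delta=(N+1)2^{-N}.
$$
Throughout, $m$ is assumed to exceed a threshold that depends only on $\ep$.

\subsection{A system that mixes long before it couples}

Let $Q$ be the poset whose elements are {\em bits} $x_1,\dots,x_N$, {\em levels}
$h_1,\dots,h_N$ and {\em bonds} $e_{i\ell}$ for $1\le i,\ell\le N$, with the order generated by
$$
h_1>h_2>\dots>h_N,\qquad e_{i\ell}<x_i,\qquad e_{i\ell}<h_\ell .
$$
Divide the bits into $g$ {\em groups} of size $m$. A {\bf state} is an order-preserving map
$a:Q\to\{0,1\}$; the word ``configuration'' will be reserved for the Ising model. Define a
probability measure on states by
$$
\rho(a)\propto\prod_{u\in Q}\lambda_u^{a(u)},\qquad
\lambda_u=\begin{cases}e^{-J/2}&\mbox{if $u$ is a bit or a level,}\\
e^{J/N}-1&\mbox{if $u$ is a bond.}\end{cases}
$$
Write $a^-(v)=\max_{u<v}a(u)$ and $a^+(v)=\min_{u>v}a(u)$, where $\max\emptyset=0$ and
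$\min\emptyset=1$. An update at $v$ replaces $a(v)$ by the median
\begin{equation}\label{eq:med}
\med\big(a^-(v),\,\xi,\,a^+(v)\big),
\end{equation}
where $\xi\in\{0,1\}$ is a fresh coin with mean $\lambda_v/(1+\lambda_v)$. Copies that use the same
coins are called {\bf coupled}. Coupled updates preserve the order between states.

Let $X$ be the number of bits equal to 1, let the {\em height} $H$ be the number of levels equal
to 1, and set $\theta=J(X-N/2)$. Exactly $XH$ bonds are allowed to equal 1. Summing over them, we find
that the weight of a given assignment of bits and levels is
$$
e^{JXH/N-JX/2-JH/2}\ \propto\ e^{\theta\,(H/N-1/2)} .
$$
So, given the bits, $H$ has the law $\nu_\theta(\ell)\propto e^{\theta\ell/N}$ on $\{0,\dots,N\}$.
Given $H$, the bits are independent, with means within $J/8$ of $1/2$. In particular,
\begin{equation}\label{eq:theta}
\E_\rho\,\theta^2\le J^2\big(N/4+N^2J^2/64\big)\le1 .
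\end{equation}
Let $p=e^{-J/2}/(1+e^{-J/2})$ be the mean of the coin at a bit or level. Then
$1/3\le1/2-J/8\le p\le1/2$. A {\em word} is a finite sequence of elements of $Q$, to be updated
from left to right.

\begin{lemma}\label{lem:hub}
There is a word $\Hw$ of length $O(N^5)$, containing all levels and bonds but no bits, and ending
with an update of every bond, with the following property. From any state, $\Hw$ produces a law
within $\delta$ of $\rho$ conditioned on the initial bits.
\end{lemma}

\begin{proof}
Call the word $e_{1\ell}\cdots e_{N\ell}\,h_\ell$ a {\em move} at $\ell$. With the bits fixed, the
height after a move depends only on the coins and the previous height. Height $\ell-1$ goes to $\ell$
with probability $p$, height $\ell$ goes to $\ell-1$ with probability $p'=(1-p)e^{-JX/N}$, and no
other change occurs. Both $p$ and $p'$ are at least $1/6$. Since $p/p'=e^{\theta/N}$, each move
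preserves $\nu_\theta$.

Suppose for the moment that moves are made at independent uniform levels, and couple all initial
heights. If $p\ge p'$, the expected number of moves needed to go from $0$ to $N$ is
$$
\frac Np\sum_{\ell=1}^N\sum_{i=0}^{\ell-1}(p'/p)^i\le6N^3,
$$
and by that time all the heights have merged. If $p<p'$, the same holds for the passage from $N$
to $0$. Each run of $12N^3$ moves therefore merges all heights with probability at least $1/2$, and
$12N^4$ moves fail to do so with probability at most $2^{-N}$.

For a fixed sequence of levels, the failure probability depends on the bits only through $X$. By
summing over the $N+1$ values of $X$, we find one sequence of $12N^4$ moves whose failure probability
is at most $\delta$ for all assignments of the bits. This sequence must contain every level, and it
brings the law of the height within $\delta$ of $\nu_\theta$. Append an update of every bond. The
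bonds are independent given the bits and levels, so they then have their conditional law.
\end{proof}

For a group $G$, let $\Ww(G)$ be the concatenation of the words $x\,\Hw\,x$ over the bits $x\in G$,
followed by one more $\Hw$. Its length $\Lambda=O(N^6)$ does not depend on $G$.

Consider one subword $x\,\Hw\,x$, and condition on everything that precedes the final bond updates in
$\Hw$. The second update of $x$ then gives the value 1 with probability
\begin{equation}\label{eq:bit}
\begin{cases}
p&\mbox{if $x$ currently equals 0,}\\
1-(1-p)e^{-JH/N}&\mbox{if $x$ currently equals 1.}
\end{cases}
\end{equation}
Indeed, in the second case each of the $H$ allowed bonds below $x$ vanishes with probability
$e^{-J/N}$, and $x$ can fall only if they all vanish.

\begin{lemma}\label{lem:mix}
From any state, running $\Ww(G)$ once for each group $G$, in any order, produces a law within
$2\kappa+\delta$ of $\rho$.
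\end{lemma}

\begin{proof}
Both probabilities in \eqref{eq:bit} are within $J$ of $1/2$. The same is therefore true of the
conditional mean of the final value of each bit, given the final values of the earlier bits. A coin
with mean $1/2+y$ has relative entropy at most $4y^2$ with respect to a fair coin. By the chain rule
and Pinsker's inequality, the final law of the bits is within $\sqrt{2NJ^2}=\sqrt2\,\kappa$ of the
uniform law. The same argument, conditionally on $H$, puts their law under $\rho$ within
$\sqrt2\,\kappa/8$ of uniform. The two laws are thus within $2\kappa$ of each other. Now apply
Lemma~\ref{lem:hub} to the last $\Hw$.
\end{proof}

Despite this quick mixing, disagreements between coupled copies are passed from one group to another
at a modest loss.

\begin{lemma}\label{lem:gain}
There is an absolute constant $c_0\in(0,1]$ for which the following holds. Let the states $a\ge b$
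differ at $D$ bits outside a group $G$, and run $\Ww(G)$ on coupled copies started at $a$ and $b$.
For $x\in G$, let $\theta_x$ be the value of $\theta$ in the lower copy just before the subword
$x\,\Hw\,x$, and put $\Theta=\frac1m\sum_{x\in G}\theta_x^2$. With probability at least $1-1/N$, the
number $D'$ of bits of $G$ at which the copies finally differ satisfies
\begin{equation}\label{eq:gain}
D'\ \ge\ \frac{2c_0\kappa^2}{g\,(1+\Theta)}\,\min(D,1/J)-\log N .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $D\ge1$. Below, $c_1,c_2,c_3$ are positive absolute constants. Let $H$ have law
$\nu_\theta$, and put $U=H/N$ and $\phi(\theta)=\E\,e^{-JU}$. Writing the covariance in terms of two
independent copies of $U$ shows that
$$
-\phi'(\theta)=\Cov\big(U,-e^{-JU}\big)\ge Je^{-J}\Var U .
$$
At least $N/(1+|\theta|)$ atoms of $\nu_\theta$ are within a factor $e$ of the largest, so every atom
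has mass at most $e(1+|\theta|)/N$. By Chebyshev's inequality, mass $3/4$ is carried by at most
$4\sqrt{\Var H}+1$ integers. For $|\theta|\le\sqrt N$ these two facts give
$\Var U\ge c_1/(1+\theta^2)$. Thus $\phi$ is decreasing everywhere, and
\begin{equation}\label{eq:phi}
-\phi'(\theta)\ge\frac{c_2J}{1+\theta^2}\qquad\mbox{for }|\theta|\le\sqrt N .
\end{equation}

Let $q_x$ be the conditional probability, given the past before $x\,\Hw\,x$, that the copies differ at
$x$ after this subword. With probability $p\ge1/3$, the first coin sets $x$ to 1 in both copies. The
values $\theta'$ and $\theta''$ of $\theta$ in the lower and upper copies then satisfy
$$
\theta_x\le\theta'\le\theta_x+J,\qquad \theta''\ge\theta'+JD .
$$
Since the copies are ordered, their probability of disagreeing at $x$ is the difference of their
probabilities of having a 1 there. By \eqref{eq:bit} and Lemma~\ref{lem:hub}, this difference is at
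least $(1-p)\big(\phi(\theta')-\phi(\theta'')-2\delta\big)$. As $|\theta_x|\le\sqrt N/2$, we may
integrate \eqref{eq:phi} over $[\theta',\theta'+\min(JD,1)]$ to get
$$
\phi(\theta')-\phi(\theta'')\ge\frac{c_3J^2\min(D,1/J)}{1+\theta_x^2}.
$$
The right side is at least $c_3J^2/N$, which exceeds $4\delta$ for large $m$. Hence, for a suitable
$c_0$, we have $q_x\ge4c_0J^2\min(D,1/J)/(1+\theta_x^2)$. Jensen's inequality and the identity
$mJ^2=\kappa^2/g$ yield
$$
\sum_{x\in G}q_x\ge\frac{4c_0\kappa^2}{g\,(1+\Theta)}\,\min(D,1/J).
$$
Finally, an indicator $I$ with mean $q$ satisfies $\E\,e^{-I}\le e^{-q/2}$. Successive conditioning
gives $\E\exp\big(\frac12\sum_xq_x-D'\big)\le1$, and Markov's inequality completes the proof.
\end{proof}

\subsection{Storing two states in one configuration}

Fix an integer $k\ge1$ and put $M=6\Lambda k+3$. Replace each $u\in Q$ by a {\em star} with center
$(u,0)$ and leaves $(u,1),\dots,(u,M)$. For a configuration $\eta$ of zeros and ones on these sites,
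define the energy
\begin{equation}\label{eq:energy}
\En(\eta)=|Q|\sum_{u<v}\eta(u,0)\big(1-\eta(v,0)\big)
+\sum_{u\in Q}\sum_{i=1}^M4^{-i}\,\big|\eta(u,0)-\eta(u,i)\big|,
\end{equation}
and let
$$
\pi_\beta(\eta)\propto e^{-\beta\En(\eta)}\prod_{u\in Q}\lambda_u^{\eta(u,0)} .
$$
Since $|y-z|=y+z-2yz$ for $y,z\in\{0,1\}$, this is a ferromagnetic Ising model. Call $\eta$
{\bf pure} if $\En(\eta)=0$, that is, if every star is constant and the centers form a state. As
$\beta\to\infty$, the measure $\pi_\beta$ tends to the copy $\pi_\infty$ of $\rho$ on the pure
configurations.

Until the last step of the proof we use block updates in this limit. Updating a block $B$ thus means
minimizing $\En$ with the sites outside $B$ {\em held} fixed, and choosing among the minimizers with
weights $\prod_u\lambda_u^{\eta(u,0)}$. We record three facts.

\begin{enumerate}
\item[(F1)] Every leaf in $B$ ends up equal to its center. If the centers in $B$ can be assigned so that
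the centers form a state, then they will be, because the second sum in \eqref{eq:energy} is less
than $|Q|$.
\item[(F2)] If the centers form a state and $B$ is the star of $v$, then this star becomes constant, and
the centers undergo the update \eqref{eq:med} at $v$.
\item[(F3)] Suppose that $(u,0)\in B$ and that $(u,i)$ is the held leaf of least index in its star. Then
the center {\em prefers} the value $\eta(u,i)$: the other value raises the energy of the edges to
held leaves by an amount between $\frac234^{-i}$ and $\frac434^{-i}$.
\end{enumerate}

Let $A\subseteq Q$, let $j\ge2$ be even, and let $a\ge b$ be states that agree outside $A$. We say that
$\eta$ {\bf stores $(a,b)$ on $A$ at depth $j$} if its centers form the state $b$ and, for all $u\in A$
and $j\le i\le M$,
$$
\eta(u,i)=\begin{cases}a(u)&\mbox{if $i$ is even,}\\ b(u)&\mbox{if $i$ is odd.}\end{cases}
$$
For $v\in A$ and $j+7\le M$, we define four blocks. Each consists of all sites $(u,i)$ with $u\in A$,
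except those listed as held in the following table.

\begin{center}
\begin{tabular}{c|l|l}
 & held in the star of $u\in A\setminus\{v\}$ & held in the star of $v$\\ \hline
$B_1$ & $i\ge j+1$ if $u<v$; otherwise $i\ge j$ & $i\ge j$\\
$B_2$ & all sites & none\\
$B_3$ & $i\ge j+2$ & odd $i\ge j+5$\\
$B_4$ & $i\ge j+3$ & $i=j+5$, and even $i\ge j+6$
\end{tabular}
\end{center}

The next lemma is the heart of the construction.

\begin{lemma}\label{lem:sim}
Suppose that $\eta$ stores $(a,b)$ on $A$ at depth $j$. After $B_1,B_2,B_3,B_4$ are updated in this
order, the configuration stores $(a',b')$ on $A$ at depth $j+6$, where $(a',b')$ is obtained from
$(a,b)$ by a coupled update at $v$. If the stars of $A$ were constant, they remain so.
\end{lemma}

\begin{proof}
By (F1), the centers form a state after each block.

In $B_1$, the centers prefer the assignment that equals $b$ on $\{u:u<v\}$ and equals $a$ elsewhere.
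This is a state, since $b\le a$ and $\{u:u<v\}$ is closed downward, and it agrees with the held centers.
So the centers take these values. By (F2), the block $B_2$ then sets the whole star of $v$ to
$$
z=\med\big(b^-(v),\,\xi,\,a^+(v)\big),
$$
where $\xi$ is a fresh coin. The interval $[b^-(v),a^+(v)]$ contains both $[a^-(v),a^+(v)]$ and
$[b^-(v),b^+(v)]$. Consequently, if $a'$ and $b'$ are defined by \eqref{eq:med} with this coin, then
\begin{equation}\label{eq:clip}
a'(v)=\med\big(a^-(v),z,a^+(v)\big),\qquad b'(v)=\med\big(b^-(v),z,b^+(v)\big).
\end{equation}

In $B_3$, each center in $A\setminus\{v\}$ prefers its value in $a$, by a margin of at least
$\frac234^{-j-2}$. The center of $v$ prefers $z$, by the smaller margin of at most $\frac434^{-j-5}$.
Since $a$ itself is an available state, every minimizer agrees with $a$ away from $v$. At $v$ it takes
the permitted value nearest to $z$, which is $a'(v)$ by \eqref{eq:clip}. The even leaves of $v$ copy
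this value, while $(v,j+5)$ keeps the value $z$.

In $B_4$, the centers in $A\setminus\{v\}$ prefer $b$, by a margin of at least $\frac234^{-j-3}$, and
the center of $v$ again prefers $z$, by at most $\frac434^{-j-5}$. The same argument shows that the
centers become $b'$. The odd leaves of $v$ with index above $j+5$ copy $b'(v)$, and the even ones keep
$a'(v)$. In the other stars, no leaf of index at least $j+3$ has been touched. This proves the first
claim.

If the stars of $A$ were constant, then $a=b$, and none of $B_1,B_3,B_4$ changes anything.
\end{proof}

\subsection{The schedule}

Let $G'$ be a group, let $G$ be a different group or the empty set, and let $j\ge2$ be even with
$j+6\Lambda<M$. Let $A$ consist of $G$, $G'$, the levels and the bonds. The {\bf transfer}
$\Tr(G,G',j)$, with {\em source} $G$ and {\em target} $G'$, is the following sequence of $4\Lambda+1$
blocks. For the successive letters $v$ of $\Ww(G')$, take the four blocks above, at the successive
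depths $j,j+6,\dots,j+6(\Lambda-1)$. Finish with the block of all leaves in the stars of
$A\setminus G'$.

Suitably censored, transfers mix from every configuration.

\begin{lemma}\label{lem:cens}
Take $g$ consecutive transfers, one with each group as its target. Censor all their blocks except the
very first one and those of type $B_2$. From any configuration, the remaining blocks produce a law
within $3\ep/4$ of $\pi_\infty$.
\end{lemma}

\begin{proof}
The first block contains the centers of all levels and bonds. Setting these to 0 would give a state, so
by (F1) the centers form a state after this block. By (F2), the other surviving blocks run the words
$\Ww(G')$ on the centers, and each makes its star constant. Every element of $Q$ occurs in these
words, so the final configuration is pure. Lemma~\ref{lem:mix} bounds the distance by
$2\kappa+\delta\le3\ep/4$.
\end{proof}

Without censoring, a transfer hands a set of disagreements from its source to its target. Let $b$ be a
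state that vanishes on a subset $\Delta$ of a group $G$. Since bits are maximal in $Q$, the map
$b+{\bf 1}_\Delta$ is also a state. We say that a configuration {\bf carries $\Delta$ in $G$ at depth
$j$} if, for some such $b$, it stores $(b+{\bf 1}_\Delta,b)$ on $G$ at depth $j$, and all its stars
outside $G$ are constant.

\begin{lemma}\label{lem:transfer}
Suppose that $\eta$ carries $\Delta$ in $G$ at depth $j$, and that its centers form the state $b$.
\begin{enumerate}
\item Under $\Tr(G,G',j)$ the centers, observed after every fourth block, run the word $\Ww(G')$.
The final configuration carries $\Delta'$ in $G'$ at depth $j+6\Lambda$, where $\Delta'$ is the set of
bits of $G'$ at which coupled copies started at $b+{\bf 1}_\Delta$ and $b$ differ after this word.
\item Under a transfer of which $G$ is neither the source nor the target, the centers likewise run the
word of that transfer, and the final configuration still carries $\Delta$ in $G$ at depth $j$.
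\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\eta$ stores $(b+{\bf 1}_\Delta,b)$ on the whole set $A$ of the transfer, because the
stars outside $G$ are constant. Apply Lemma~\ref{lem:sim} once for each letter. The last block then
makes the stars of $A\setminus G'$ constant, without changing any center or any star of $G'$.

In the second case the stars of $A$ are constant, so $\eta$ stores $(b,b)$ on $A$ at every depth. By
Lemma~\ref{lem:sim} these stars stay constant. The stars of $G$ are not touched.
\end{proof}

Let $G_1,\dots,G_{k+1}$ be groups with $G_r\ne G_{r+1}$ for each $r$. For $1\le r\le k$ put
$$
\Tr_r=\Tr\big(G_r,\,G_{r+1},\,2+6\Lambda(r-1)\big).
$$
Set $C=(1+2/\ep)/(c_0\kappa^2)$.

\begin{lemma}\label{lem:survive}
Assume that $(Cg)^k\le m^{1/4}$. Perform $\Tr_1,\dots,\Tr_k$ in this order, possibly interspersed with
a fixed collection of other transfers. Suppose that any other transfer made when exactly $r-1$ of
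$\Tr_1,\dots,\Tr_k$ have been performed has $G_r$ as neither source nor target. Then, from some
starting configuration, the final law is at distance at least $1-3\ep/4$ from $\pi_\infty$.
\end{lemma}

\begin{proof}
Draw $b$ from $\rho$, let $\Delta_1$ be the set of its zeros in $G_1$, and start from a configuration
with centers $b$ that carries $\Delta_1$ in $G_1$ at depth 2. By Lemma~\ref{lem:transfer}, after
$\Tr_r$ the configuration carries a set $\Delta_{r+1}$ in $G_{r+1}$ at depth $2+6\Lambda r$, and the
interspersed transfers preserve this. At the end, the leaves of index $M-1$ and $M$ differ in every star
of $\Delta_{k+1}$. So the final configuration is not pure if $\Delta_{k+1}\ne\emptyset$.

Write $D_r=|\Delta_r|$. Given the initial height, $D_1$ is binomial with mean at least $m/3$. Since
$g\le m^{1/4}$, we have $1/J=o(m)$, and so $D_1\ge1/J$ with probability $1-o(1)$ as $m\to\infty$.

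Let $\Theta_r$ be the variable $\Theta$ of Lemma~\ref{lem:gain} for the transfer $\Tr_r$. The centers
start with law $\rho$ and run a deterministic word, so they have law $\rho$ after every letter. Thus
$\E\,\Theta_r\le1$ by \eqref{eq:theta}. With probability at least $1-\ep/2$ the average of
$\Theta_1,\dots,\Theta_k$ is at most $2/\ep$, and then the inequality of arithmetic and geometric means
gives
$$
\prod_{r=1}^k(1+\Theta_r)\le(1+2/\ep)^k .
$$
Moreover, \eqref{eq:gain} holds for all $k$ transfers except with probability $k/N=o(1)$.

Suppose that all these events occur, and define
$$
d_1=1/J,\qquad d_{r+1}=\frac{c_0\kappa^2}{g\,(1+\Theta_r)}\,d_r .
$$
This sequence decreases, and $d_{k+1}\ge\sqrt N\,(Cg)^{-k}\ge N^{1/4}\ge\log N$. If $D_r\ge d_r$, then
\eqref{eq:gain} gives $D_{r+1}\ge2d_{r+1}-\log N\ge d_{r+1}$. By induction, $D_{k+1}>0$.

The final configuration is therefore impure with probability at least $1-3\ep/4$. By averaging, the
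same holds from some fixed starting configuration. Since $\pi_\infty$ is supported on pure
configurations, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(b)]
Take $m=\lfloor n^{1/9}\rfloor$ and $g=2$, and let $k$ be the largest even integer with
$(2C)^k\le m^{1/4}$. Then $k$ is of order $\log n$. Let $G_1,G_2,\dots$ alternate between the two groups,
and repeat the sequence $\Tr_1,\dots,\Tr_k$ periodically. In the censored version, treat each pair
$\Tr_{2r-1},\Tr_{2r}$ as in Lemma~\ref{lem:cens}. Every censored pair brings every configuration within
$3\ep/4$ of $\pi_\infty$. On the other hand, by Lemma~\ref{lem:survive}, a whole uncensored period
leaves some configuration at distance at least $1-3\ep/4$. Two adjustments remain.

\smallskip
{\em Degree and size.} The energy \eqref{eq:energy} is a sum of $O(kN^8)$ nonnegative terms, each
involving two sites. Replace each site by a path of copies, one for each term in which it occurs, and
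let each term use its own copies. Attach the factor $\lambda_u$ to the first copy of $(u,0)$. Charge
energy $W$ for every disagreement along a path, where $W$ exceeds the sum of the maxima of all the
original terms. The result is a ferromagnetic Ising model of maximum degree three on $O(kN^8)=o(n)$
sites. Add isolated sites to bring the total to $n$.

Replace each block by the union of the paths of its sites. When all paths are constant, these blocks
keep them constant and act exactly as before. At the start of every transfer, insert one more block,
which is never censored; it consists of the isolated sites and of all copies except the first in each
path. This block resamples the isolated sites, makes every path constant, and leaves constant paths
unchanged. Both distance bounds therefore persist.

\smallskip
{\em Finite couplings and single sites.} As $\beta\to\infty$, the measure $\pi_\beta$ and the finitely
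many block kernels in use converge to their limits. For fixed finite $\beta$, the measure $\pi_\beta$ is
positive, so updating the sites of a block in cyclic order for $L$ steps gives a kernel that converges
to the block update as $L\to\infty$. Replace each block by $L$ such steps, and each censored block by
$L$ idle steps. This defines $\bv$ and $\bv'$. If we choose first $\beta$ and then $L$ large enough, the
two distance bounds hold with respect to $\pi=\pi_\beta$, with $\ep$ in place of $3\ep/4$.

\smallskip
All transfers take the same number of steps; let $t$ be four times this number. Any $t$ consecutive
steps of $\bv'$ contain a complete censored pair, and updates never increase the distance to $\pi$. This
proves the first property. One period of $\bv$ has $kt/4$ steps, which proves the second for a suitable
$c=c(\ep)>0$.
\end{proof}

\section{Systematic update schemes}\label{sec:sweep}

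The period of the schedule in Theorem~\ref{thm:main}(b) is much longer than its censored mixing time.
One might suspect that the delay is caused by this inhomogeneity in time. It is not: up to a factor of
$\log\log n$, it persists for the homogeneous Markov chain whose single step is one pass through a fixed
finite sequence of sites. We call such a sequence a {\em sweep}; repetitions of sites are allowed.

\begin{theorem}\label{thm:sweep}
For each $\ep\in(0,1/4]$ and all large $n$, there exist a ferromagnetic Ising model on an $n$-vertex
graph of maximum degree three, a sweep $\bw$, and a subsequence $\bw'$ of $\bw$, with these properties.
\begin{enumerate}
\item From every configuration, one pass of $\bw'$ produces a law within $\ep$ of $\pi$.
\item From $\hat0$ and from $\hat1$, one pass of $\bw$ produces a law within $\ep$ of $\pi$.
\item From some configuration, $\lfloor\log n/(40\log\log n)\rfloor$ passes of $\bw$ produce a law at
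distance at least $1-\ep$ from $\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again take $m=\lfloor n^{1/9}\rfloor$. Let $k$ be the largest integer with
$\big(C(k+1)\big)^k\le m^{1/4}$, so that $k\sim\log n/(36\log\log n)$. Take $g=k+1$, and let
$G_1,\dots,G_{k+1}$ be the distinct groups. Put $\Tr_0=\Tr(\emptyset,G_1,2)$, and let one pass consist of
$$
\Tr_k,\ \Tr_{k-1},\ \dots,\ \Tr_1,\ \Tr_0 .
$$
Each group is a target exactly once, so Lemma~\ref{lem:cens} supplies a censored pass that brings every
configuration within $3\ep/4$ of $\pi_\infty$.

Now make $k$ uncensored passes, and mark the occurrence of $\Tr_r$ in the $r$th pass. When exactly $r-1$
marked transfers have been performed, any unmarked transfer that is made is some $\Tr_s$ with $s\le r-2$
or $s\ge r+1$. None of these has $G_r$ as source or target. Lemma~\ref{lem:survive} therefore gives a
configuration whose distance from $\pi_\infty$ after $k$ passes is at least $1-3\ep/4$.

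We still have $kN^8=o(n)$, so the two adjustments in the proof of Theorem~\ref{thm:main}(b) apply. They
give the first and third properties. The second follows from the first by Theorem~\ref{thm:PW}.
\end{proof}

By Theorem~\ref{thm:main}(a), $O(\log n)$ passes of $\bw$ suffice whenever the first property holds. We
do not know whether the factor $\log\log n$ can be removed. In the construction it arises because each
pass needs a new group, and the proportion of disagreements handed on in \eqref{eq:gain} is inversely
proportional to the number of groups.

\subsection{Uniformly random updates}\label{sec:open}

When sites are chosen independently and uniformly, the argument for Theorem~\ref{thm:main}(a) again
bounds the worst-case mixing time by $O(\log n)$ times the extremal one. Our lower bound does not extend
to this case, since Lemma~\ref{lem:sim} needs its blocks in a prescribed order. Whether a constant
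factor suffices there is left open. So is the conjecture of Peres \cite[Conjecture 2.2]{Si} that, for
the Glauber dynamics of the ferromagnetic Ising model without external field, the all-plus and
all-minus starts are the farthest apart at every time. Theorems~\ref{thm:main} and~\ref{thm:sweep} show
that a constant-factor comparison for monotone systems cannot be proved by an argument that, like the
censoring inequality, applies to every sequence of updates.

\end{document}
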